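\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Non-integrability in even dimensions]{Smooth domains in even dimensions
are not algebraically integrable: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Vassiliev's theorem that the volume cut off
by a hyperplane from a smoothly bounded compact domain in $\R^{2k}$ is never an
algebraic function of the hyperplane. If it were, the arithmetic mean of its
branches would remain the same rational function while a hyperplane sweeps
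across the domain. But this mean is zero at the start and equals the total
volume at the end.
\end{abstract}

\maketitle

\section{Introduction}

By Lemma XXVIII in Book 1 of Newton's {\it Principia} \cite{Newton}, the area
of a segment of a smooth plane oval does not depend algebraically on the
cutting line. For a ball in $\R^3$, on the other hand, Archimedes' formula for
the volume of a segment is algebraic. Arnold asked what happens in other
dimensions and for other domains, see problems 1987-14, 1988-13 and 1990-27 in
\cite{Arnold}.

Vassiliev settled the even-dimensional case, first for convex domains and for
plane domains (see \cite{APLT}), and then in general \cite{V}. In odd
dimensions, a recent preprint of Shan \cite{Shan} shows that the only smooth
convex bodies with algebraic volume functions are ellipsoids.

The proof in \cite{V}, and its streamlined version outlined in
\cite[\S 2.3]{survey}, start from the fact that the boundary of an integrable
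domain is semialgebraic. The boundary is then complexified and stratified.
Picard--Lefschetz theory provides a lattice with a bilinear form and a
reflection group acting on it, and this group is shown to be infinite.

The proof below needs none of these steps. It consists of one computation with
a real integral in Morse coordinates, and the additivity of the trace in a
finite field extension.

\subsection{Definitions and main theorem}

``Smooth'' always means $C^\infty$. Let $D\subset\R^n$ be a non-empty bounded
domain with smooth boundary; it need not be convex or connected. It is {\em
algebraically integrable} if some non-zero polynomial $\Phi(a_1,\dots,a_n,t,w)$
vanishes whenever $a\in\R^n\setminus\{0\}$, $t\in\R$, and $w$ is the volume of
either of the two parts into which the hyperplane $\{z: a\cdot z=t\}$ divides
$D$.

\begin{theorem}[Vassiliev \cite{V}]
\label{main}
For even $n$, no bounded domain with smooth boundary in $\R^n$ is algebraically
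integrable.
\end{theorem}

For a non-zero linear function $l:\R^n\to\R$ put
$$V(t)=\vol\bigl(D\cap\{l\le t\}\bigr).$$
This function is continuous, vanishes for $t\ll0$, and equals $\vol D$ for
$t\gg0$. We show that for even $n$ it satisfies no polynomial equation,
provided that $l|_{\partial D}$ is a Morse function.

\begin{remark}
1. The use of the level hyperplanes of such a function $l$ comes from
\cite{V}. So does the guiding observation: at each critical value $V$ changes
by a function that reverses its sign under continuation around this value, and
these changes add up to the total volume. See \cite[\S 3.2]{V} and
\cite[\S III.3]{APLT}, where this is expressed through vanishing cycles.
Proposition \ref{local} below is a real $C^\infty$ form of this classical local
fact, and we prove it directly.

2. The new step is to take the mean of the branches. It replaces the
intersection form and the reflection group. Since it applies to formal power
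series, it also removes the need to know that $\partial D$ is semialgebraic or
analytic. Averaging over a finite monodromy group is itself a standard device;
for its use in a related problem, on Cauchy transforms of plane ovals, see
\cite{HS}.
\end{remark}

\section{Two examples}

These examples only illustrate the idea; Section \ref{proof} does not depend on
them.

\subsection{The ball}
Let $D$ be the unit ball in $\R^n$ and $l=z_1$. For small $s>0$,
$$V(-1+s^2)=\mathrm{const}\cdot\int_0^s u^n(2-u^2)^{(n-1)/2}\,du .$$
If $n$ is even, the right-hand side is odd in $s$. So the set of branches of
the analytic continuation of $V|_{(-1,1)}$ is symmetric about $0$. The same
argument at $t=1$ shows that it is symmetric about $\vol D$, cf.
\cite[\S 2.1]{V}. A finite set can have only one centre of symmetry, its
arithmetic mean, so $V$ is not algebraic. If $n$ is odd, the integral is even
in $s$ and no obstruction arises.

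\subsection{The annulus}
Let $D=\{1\le|z|\le2\}\subset\R^2$ and $l=z_1$. Then $V=V_2-V_1$, where $V_r$
is the volume function of the disc of radius $r$. Near the critical value $-1$
the function $V_2$ is smooth, and
$$V(-1-s^2)=V_2(-1-s^2),\qquad V(-1+s^2)=V_2(-1+s^2)-V_1(-1+s^2).$$
The pieces of $V$ on the two sides of $-1$ are thus given by different analytic
expressions. However, they differ by a term that is odd in $s$, and such a term
contributes nothing to a mean of branches.

\section{Proof of the main theorem}
\label{proof}

\subsection{On traces and even functions}

We need two standard facts, and recall their proofs. Let $K$ be a field of
characteristic zero. For a monic irreducible polynomial
$P=w^d+c_1w^{d-1}+\dots+c_d\in K[w]$, denote by
$$\mu(P)=-c_1/d\in K$$
the arithmetic mean of its roots.

\begin{lemma}
\label{trace}
Let $P_+,P_-\in K[w]$ be monic irreducible polynomials with roots $f_+,f_-$
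respectively in a field $F\supset K$. If an automorphism $\sigma$ of $F$ over
$K$ sends $f_+-f_-$ to its negative, then $\mu(P_+)=\mu(P_-)$.
\end{lemma}

\begin{proof}
The element $\sigma f_\pm$ is also a root of $P_\pm$, so the field
$E=K(f_+,f_-,\sigma f_+,\sigma f_-)$ has finite degree $N$ over $K$. If
$f\in E$ has minimal polynomial $P$, then multiplication by $f$ on $E$ has
characteristic polynomial $P^{N/\deg P}$, whence $\Tr_{E/K}f=N\mu(P)$. Taking
traces in the equality $f_++\sigma f_+=f_-+\sigma f_-$, we get
$2N\mu(P_+)=2N\mu(P_-)$.
\end{proof}

\begin{lemma}[Whitney \cite{Whitney}]
\label{even}
Let $H(x,r)$ be a smooth function on $\R^p\times\R$ that is even in $r$ and
vanishes for $x$ outside a compact set. Then $H(x,r)=G(x,r^2)$, where $G$ is
smooth on $\R^p\times\R$ and also vanishes for $x$ outside a compact set.
\end{lemma}

\begin{proof}
The function $TH=H_r/2r=\frac12\int_0^1H_{rr}(x,\theta r)\,d\theta$ is again
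smooth and even in $r$. Put $G(x,v)=H(x,\sqrt v)$ for $v\ge0$. All derivatives
$\partial_x^\alpha\partial_v^kG=(\partial_x^\alpha T^kH)(x,\sqrt v)$ are
continuous up to $v=0$. Borel's lemma \cite[Theorem 1.2.6]{Hormander} gives a
smooth compactly supported function with the same derivatives along $v=0$; use
it to define $G$ for $v<0$.
\end{proof}

\subsection{The volume function near a critical value}

\begin{definition}
A function $W:\R\to\R$ is {\em admissible at} $c\in\R$ if there are smooth
functions $A,B_+,B_-$ near $0$, with $B_+$ and $B_-$ odd, such that
\begin{equation}
\label{adm}
W(c\pm s^2)=A(\pm s^2)+B_\pm(s)\qquad\mbox{for all small } s>0 .
\end{equation}
\end{definition}

The point is that the same $A$ serves on both sides of $c$. The functions
admissible at $c$ form a vector space. It contains all functions smooth near
$c$, and is preserved by the reflection of $\R$ about $c$.

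\begin{prop}
\label{local}
If $n$ is even and $l|_{\partial D}$ is a Morse function, then $V$ is
admissible at every $c\in\R$.
\end{prop}

\begin{proof}
First we pass to the boundary. Take a unit vector $e$ with $l(e)=0$. For any
smooth $\chi:\R\to\R$, the vector field $\chi(l(z))\,(e\cdot z)\,e$ has
divergence $\chi(l(z))$. Apply the divergence theorem, and let $\chi$ tend
pointwise and boundedly to the indicator function of $(-\infty,t]$. This gives
$$V(t)=\int_{\partial D\cap\{l\le t\}}(e\cdot z)(e\cdot\nu)\,dS ,$$
where $\nu$ is the outer unit normal.

By a partition of unity, it suffices to treat the integral over $\{l\le t\}$ of
a smooth density supported in a small neighbourhood of one point of
$\partial D$. If $l\ne c$ at this point, the integral is constant for $t$ near
$c$. If the point is not critical, we take $l$ as one of the local coordinates
and see that the integral is smooth in $t$. In the remaining case the Morse
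lemma gives local coordinates $(x,y)\in\R^p\times\R^q$ in which
$$l=c\pm(|x|^2-|y|^2).$$
Since $p+q=n-1$ is odd, we can choose the sign so that {\em $p$ is odd and $q$
is even}. Write the density as $\rho\,dx\,dy$, with $\rho$ smooth and compactly
supported, and put
$$W(t)=\int_{|y|^2<|x|^2-t}\rho(x,y)\,dx\,dy .$$
Depending on the sign, our integral equals $\mathrm{const}-W(t-c)$ or $W(c-t)$.
So it remains to show that $W$ is admissible at $0$.

For $r>0$, the integral of $\rho(x,\cdot)$ over the ball $|y|<r$ equals
$$H(x,r)=r^q\int_{|y|<1}\rho(x,ry)\,dy$$
(if $q=0$, read $H(x,r)=\rho(x)$). This formula defines a smooth function for
all real $r$. It is even in $r$, because $q$ is even and the ball is symmetric
under $y\mapsto-y$. Write $H(x,r)=G(x,r^2)$ as in Lemma \ref{even}. Then
\begin{align*}
W(t)&=\int_{|x|^2>t}G(x,|x|^2-t)\,dx\\
&=\int_{\R^p}G(x,|x|^2-t)\,dx-\int_{|x|^2\le t}G(x,|x|^2-t)\,dx .
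\end{align*}
The integral over $\R^p$ is a smooth function $A(t)$. The last integral is zero
for $t<0$, and for $t=s^2$, $s>0$, it equals
$$s^p\int_{|x|\le1}G\bigl(sx,\,s^2(|x|^2-1)\bigr)\,dx .$$
This expression is smooth for all real $s$. It is odd in $s$, because $p$ is
odd and the ball is symmetric under $x\mapsto-x$.
\end{proof}

\subsection{The mean of the branches}

\begin{prop}
\label{global}
Let $V:\R\to\R$ be continuous and admissible at every point, with $V(t)=0$ for
$t\ll0$ and $V(t)=C$ for $t\gg0$. If $\Psi(t,V(t))\equiv0$ for a non-zero
polynomial $\Psi(t,w)$, then $C=0$.
\end{prop}

\begin{proof}
Let $K=\CC(t)$, and let $P_1,\dots,P_k$ be the distinct monic irreducible
factors of $\Psi$ in $K[w]$. They are pairwise coprime. Hence there is a finite
set $S\subset\R$ such that, for real $t\notin S$, their coefficients have no
pole at $t$ and each root of $\Psi(t,\cdot)$ is a root of exactly one
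$P_j(t,\cdot)$.

Let $I$ be one of the intervals forming $\R\setminus S$. The sets
$\{t\in I: P_j(t,V(t))=0\}$ are disjoint, closed in $I$, and cover $I$. So one
of them is all of $I$; denote the corresponding factor by $P_I$. For the
leftmost interval the rational function $P_I(t,0)$ vanishes identically, so
$P_I=w$ by irreducibility, and $\mu(P_I)=0$. Likewise, for the rightmost
interval $P_I=w-C$ and $\mu(P_I)=C$. It is therefore enough to prove that
$\mu(P_I)\in K$ is the same for any two adjacent intervals.

Let $P_-$ and $P_+$ correspond to the intervals to the left and to the right of
a point $c\in S$. By (\ref{adm}),
$$P_\pm\bigl(c\pm s^2,\ A(\pm s^2)+B_\pm(s)\bigr)=0
\qquad\mbox{for small } s>0.$$
After the denominators of $P_\pm$ are cleared, the left-hand sides are smooth
near $s=0$, so their Taylor series vanish. Thus the same identities hold for
the Taylor series $\hat A,\hat B_\pm$, in the field $F=\CC((s))$ of formal
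Laurent series. In the formal identity for $P_-$ replace $s$ by $is$. If we
embed $K$ in $F$ by $t\mapsto c+s^2$, the two identities now say that
$$f_+=\hat A(s^2)+\hat B_+(s)\qquad\mbox{and}\qquad
f_-=\hat A(s^2)+\hat B_-(is)$$
are roots of $P_+$ and $P_-$ respectively. The automorphism $s\mapsto-s$ of $F$
fixes $K$ and sends the odd series $f_+-f_-$ to its negative. By Lemma
\ref{trace}, $\mu(P_+)=\mu(P_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $D$ is algebraically integrable, with polynomial $\Phi$. For
almost every $a\in\R^n$ the polynomial $\Psi(t,w)=\Phi(a,t,w)$ is non-zero. By
Sard's theorem, for almost every $a$ both vectors $\pm a/|a|$ are regular
values of the Gauss map of $\partial D$, which means that $l(z)=a\cdot z$ is a
Morse function on $\partial D$. Choose $a$ with both properties. Then
$\Psi(t,V(t))\equiv0$, and Propositions \ref{local} and \ref{global} give
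$\vol D=0$, a contradiction.
\end{proof}

\subsection{Degenerate directions}

We have proved that for even $n$ the function $V$ is non-algebraic for {\em
every} $l$ that is Morse on $\partial D$, even if some critical values
coincide. In this statement the Morse condition cannot be dropped. The domain
$$z_1^2+z_2^2+z_3^4+z_4^4\le1$$
in $\R^4$ has smooth boundary. By scaling, the volume of its section by the
hyperplane $z_1=t$, $|t|<1$, is proportional to
$(1-t^2)^{\frac12+\frac14+\frac14}=1-t^2$. So for $l=z_1$ the function $V$ is
piecewise polynomial.

\end{document}
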